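\documentclass[12pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\de}{\delta}

\begin{document}

\title{The hole probability for random complex zeroes,\\
one coefficient at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
If the Gaussian entire function has no zeroes in the disc of radius $r$,
then each of its first $er^2$ or so random coefficients is nearly
determined by the preceding ones. This gives a short elementary proof of
the theorem of Sodin and Tsirelson that such a hole has probability of
order $\exp(-cr^4)$, together with Nishry's sharp constant $c=e^2/4$.
\end{abstract}

Let $\zeta_0,\zeta_1,\dots$ be independent complex random variables with
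the standard Gaussian density $\pi^{-1}e^{-|w|^2}$, and let
\[
\psi(z)=\sum_{k=0}^\infty \zeta_k\frac{z^k}{\sqrt{k!}}\,.
\]
Almost surely $\psi$ is entire. Write $n(r)$ for the number of its zeroes
in $\{|z|\le r\}$, and $p(r)=\PP(n(r)=0)$ for the hole probability. The
purpose of this note is to give a simple proof of the following result.

\begin{theorem}\label{thm1}
For $r\ge1$,
\begin{equation}\label{order}
\exp(-Cr^4)\le p(r)\le\exp(-cr^4)\,.
\end{equation}
More precisely,
\begin{equation}\label{sharp}
\log p(r)=-\frac{e^2}{4}\,r^4+O(r^2\log r)\,,\qquad r\to\infty\,.
\end{equation}
\end{theorem}

The letters $c$ and $C$ stand for positive absolute constants. Estimate
\eqref{order} is the main theorem of Sodin and Tsirelson \cite{ST}. The
constant $e^2/4$ was found by Nishry \cite{N1}, who obtained the above
remainder in \cite[Section~2.6]{N2}.

The lower bound is the easy half. In Section~1 we repeat the construction
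of \cite{ST}, with parameters close to those of \cite{N1}. The new part
is the upper bound, in Section~2. In a hole, $\log\psi$ is analytic, and
Carath\'eodory's inequality bounds its Taylor coefficients. The $k$-th of
them is a multiple of $\zeta_k/\zeta_0$ plus a function of
$\zeta_0,\dots,\zeta_{k-1}$. So $\zeta_k$ has to hit a small disc fixed by
its predecessors, and it remains to multiply the probabilities.

In \cite{ST} the upper bound is derived from a large deviation estimate
for $n(r)$. Our proof of Theorem~\ref{thm1} does not use that estimate.
To recover both theorems of \cite{ST}, we give it a separate short proof
in Sections~3 and~4.

\begin{theorem}\label{thm2}
For $0<\de<1$ and $r\ge r_0(\de)$,
\[
\PP\big(|n(r)-r^2|\ge\de r^2\big)\le\exp(-c\,\de^3r^4)\,.
\]
\end{theorem}

Hence this probability is at most $2\exp(-c(\de)r^4)$ for all $r\ge1$,
with some $c(\de)>0$. The statement in \cite{ST} has neither the threshold
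$r_0(\de)$ nor a prefactor, but one of them has to be understood: for
$\de=\frac14$ and $r^2=\frac32$ the event is certain.

The earlier proofs of the upper bound in \cite{ST,N1,N2} (see also
\cite[Section~7.2]{HKPV}, and \cite{BNPS} for the hyperbolic case) compare
the mean of $\log|\psi|$ over a circle with its values at finitely many
points. This takes a lower bound for $\max|\psi|$, a bound for the
integral of $\big|\log|\psi|\big|$, and Poisson kernel estimates. The
values are then controlled by translation invariance or by covariance
determinants. Ghosh and Nishry \cite{GN}, followed by Du \cite{Du},
instead truncate the series, use the joint density of the zeroes and solve
an energy problem; this also yields the exact rate in Theorem~\ref{thm2}.
Section~2 needs none of these steps. Its analytic input,
Lemma~\ref{lem1}, is classical, but I have not seen it applied to hole
probabilities. The nearest precedent is the bound in \cite{ST,N1} for the
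probability that $\max|\psi|$ is small, where Cauchy's inequalities confine
the $\zeta_k$ to discs centred at the origin.

Section~3 owes more to earlier work. Negative moments at equally spaced
points, and splitting off a summand with independent values there, come
from Buckley, Nishry, Peled and Sodin \cite[Section~2]{BNPS}. Averaging
over rotations of the points appears in \cite[Section~5]{N2}. What we add
is that, by convexity, there is no discretization error to estimate. The
use of Jensen's formula on two circles in Section~4 follows \cite{ST}.

\section{The lower bound in Theorem~\ref{thm1}}

For a standard complex Gaussian $\zeta$, the variable $|\zeta|^2$ is
exponential with mean $1$. In particular $\E|\zeta|\le1$, and
$\PP(|\zeta|\le\lambda)\ge\lambda^2/2$ for $0\le\lambda\le1$.

Put
\[
a_k=\frac{r^k}{\sqrt{k!}}\,,\qquad N=\lfloor er^2\rfloor\,,\qquad
\varphi(x)=x(1-\log x)\,.
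\]
The inequalities $(k/e)^k\le k!\le ek\,(k/e)^k$ say that
\begin{equation}\label{stirling}
\frac1{ek}\,e^{r^2\varphi(k/r^2)}\le a_k^2\le e^{r^2\varphi(k/r^2)}\,,
\qquad k\ge1\,.
\end{equation}
The function $\varphi$ increases from $0$ to $1$ on $(0,1]$, decreases
afterwards, and vanishes at $e$. Since $\int_0^e\varphi=e^2/4$, comparison
of the sum with the integral gives
\begin{equation}\label{S}
S:=\sum_{k=1}^N\log a_k^2=\frac{e^2}4\,r^4+O(r^2\log r)\,.
\end{equation}

Let $r\ge2$, and consider three independent events:
\begin{itemize}
\item[(i)] $|\zeta_0|\ge8$;
\item[(ii)] $a_k|\zeta_k|\le1/N$ for $1\le k\le N$;
\item[(iii)] $\sum_{k>N}a_k|\zeta_k|\le6$.
\end{itemize}
Together they imply $|\psi(z)|\ge8-1-6>0$ for $|z|\le r$. The first has
probability $e^{-64}$. For $1\le k\le N$ we have $(Na_k)^2\ge N/e\ge1$ by
\eqref{stirling}, so the second has probability at least
$\prod_{k=1}^N(2N^2a_k^2)^{-1}$. For $k>N$ we have $a_k\le1$ and
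$a_{k+1}/a_k\le e^{-1/2}<\frac23$. Thus the sum in (iii) has mean at most
$3$, and the third event has probability at least $\frac12$ by Markov's
inequality. Therefore
\begin{equation}\label{lower}
p(r)\ge\tfrac12\,e^{-64}\,(2N^2)^{-N}e^{-S}\,.
\end{equation}

\section{Coefficients of $\log\psi$ and the upper bound}

\begin{lemma}\label{lem1}
There are rational functions $Q_k(c_0,\dots,c_{k-1})$, $k\ge1$, defined
whenever $c_0\ne0$, with the following property. If an entire function
$f(z)=\sum c_kz^k$ satisfies $0<|f(z)|\le M$ for $|z|\le1$, then
\[
\big|c_k-Q_k(c_0,\dots,c_{k-1})\big|\le2|c_0|\log\frac M{|c_0|}\,,
\qquad k\ge1\,.
\]
\end{lemma}

\begin{proof}
Write $f=c_0e^g$, where $g(z)=\sum_{k\ge1}b_kz^k$ is analytic in a
neighbourhood of the closed unit disc. Near the origin
\[
g=w-\frac{w^2}2+\frac{w^3}3-\dots\,,\qquad
w=\sum_{j\ge1}\frac{c_j}{c_0}\,z^j\,.
\]
The coefficient of $z^k$ in $w^2,w^3,\dots$ involves only
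$c_1/c_0,\dots,c_{k-1}/c_0$. Hence
$c_0b_k=c_k-Q_k(c_0,\dots,c_{k-1})$, with $Q_k$ not depending on $f$.

On the unit circle, the function
$u=\log(M/|f|)=\log(M/|c_0|)-\operatorname{Re}g$ is non-negative. So its
Fourier coefficients satisfy $|\widehat u(k)|\le\widehat u(0)$, which is
Carath\'eodory's inequality $\frac12|b_k|\le\log(M/|c_0|)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
We apply the lemma to $f(z)=\psi(rz)$, with $c_k=a_k\zeta_k$ and
$M=\sum_{k\ge0}a_k|\zeta_k|$. By the Cauchy--Schwarz inequality,
\[
\E M\le\sum a_k\le\Big(\sum2^{-k}\Big)^{1/2}\Big(\sum2^ka_k^2\Big)^{1/2}
=\sqrt2\,e^{r^2}.
\]
Thus, outside an event of probability at most $3e^{r^2-r^6}$, we have
$|\zeta_0|\le r^3$ and $M\le e^{r^6}$. Since $t\log(1/t)\le1/e$, these two
bounds give $2|\zeta_0|\log(M/|\zeta_0|)\le3r^9$. If in addition $n(r)=0$,
then by the lemma all the events
\[
D_k=\big\{\,|a_k\zeta_k-Q_k(a_0\zeta_0,\dots,a_{k-1}\zeta_{k-1})|
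\le3r^9\,\big\}\,,\qquad k\ge1\,,
\]
occur.

Fix $\zeta_0,\dots,\zeta_{k-1}$. This determines whether
$D_1,\dots,D_{k-1}$ occur, while $D_k$ asks $\zeta_k$ to lie in a given
disc of radius $3r^9/a_k$. As the density of $\zeta_k$ is at most $1/\pi$,
the conditional probability of $D_k$ is at most $(3r^9/a_k)^2$.
Multiplying over $k=1,\dots,N$, we obtain
\begin{equation}\label{upper}
p(r)\le(3r^9)^{2N}e^{-S}+3e^{r^2-r^6}\,.
\end{equation}

Now \eqref{S}, \eqref{lower} and \eqref{upper} give \eqref{sharp}, and
hence \eqref{order} for all $r$ beyond some $r_0$. For $1\le r\le r_0$ it
suffices to adjust the constants, because $0<p(r_0)\le p(r)\le p(1)<1$.
Here $p(1)<1$ by Rouch\'e's theorem, since
$|\zeta_1|>\sum_{k\ne1}|\zeta_k|/\sqrt{k!}$ with positive probability.
\end{proof}

\section{Moments of the geometric mean of $|\psi|$}

We turn to Theorem~\ref{thm2}. Let $\mu$ be the uniform probability
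measure on the circle $r\T=\{|z|=r\}$, and let
\[
G(r)=\exp\int_{r\T}\log|\psi|\,d\mu\,.
\]

\begin{lemma}\label{lem2}
For $r>0$ and every integer $m\ge1$,
\begin{equation}\label{pos}
\E\,G(r)^m\le\big(me^{r^2}\big)^{m/2}.
\end{equation}
If $a_k\ge a>0$ for all $k$ in a set $I$ of $m$ consecutive indices, then
\begin{equation}\label{neg}
\E\,G(r)^{-m}\le\Big(\frac9{ma^2}\Big)^{m/2}.
\end{equation}
\end{lemma}

\begin{proof}[Proof of \eqref{pos}]
By convexity of the exponential, $G(r)^m\le\int_{r\T}|\psi|^m\,d\mu$. For
$|z|=r$ the value $\psi(z)$ is distributed as $e^{r^2/2}\zeta$, and
$(\E|\zeta|^m)^2\le\E|\zeta|^{2m}=m!\le m^m$.
\end{proof}

\begin{proof}[Proof of \eqref{neg}]
Let $\theta=e^{2\pi i/m}$. Rotation invariance of $\mu$ and convexity give
\[
G(r)^{-m}
=\exp\bigg(-\int_{r\T}\sum_{j=1}^m\log|\psi(\theta^jz)|\,d\mu(z)\bigg)
\le\int_{r\T}\prod_{j=1}^m\frac1{|\psi(\theta^jz)|}\,d\mu(z)\,.
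\]
So it is enough to bound the mean of the product for a fixed $z\in r\T$.
For $k\in I$ we may realize $a_k\zeta_k$ as
$a\xi_k+(a_k^2-a^2)^{1/2}\xi'_k$, where the $\xi_k,\xi'_k$ are new
independent standard complex Gaussians. Then
\[
\psi(\theta^jz)=a\sqrt m\,(\eta_j+w_j)\,,\qquad
\eta_j=\frac1{\sqrt m}\sum_{k\in I}\theta^{jk}(z/r)^k\,\xi_k\,,
\]
where the vector $(w_j)$ is independent of $(\xi_k)$. Since $I$ contains
each residue modulo $m$ once, the map $(\xi_k)\mapsto(\eta_j)$ is unitary.
Hence the $\eta_j$ are again independent standard complex Gaussians. For
every $w\in\C$,
\[
\E\,\frac1{|\eta_j+w|}
\le1+\frac1\pi\int_{|v|\le1}\frac{d\,\mathrm{Area}(v)}{|v|}=3\,.
\]
Conditioning on $(w_j)$, we see that the product has mean at most
$\big(3/(a\sqrt m)\big)^m$.
\end{proof}

\section{Proof of Theorem~\ref{thm2}}

The two tails are treated together. Either let $x=1+\de$ and
$A=\{n(r)\ge xr^2\}$, or let $x=1-\de$ and $A=\{n(r)\le xr^2\}$. Put
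$s=r\sqrt x$. In both cases, Jensen's formula and the monotonicity of
$n(t)$ show that on $A$
\[
\log\frac{G(s)}{G(r)}=\int_r^s\frac{n(t)}t\,dt
\ge n(r)\log\frac sr\ge\frac{r^2}2\,x\log x\,.
\]
Apply Markov's inequality to $(G(s)/G(r))^{m/2}$, and then the
Cauchy--Schwarz inequality. With $m$ and $a$ as in Lemma~\ref{lem2},
\[
\PP(A)\le e^{-\frac m4r^2x\log x}
\big(\E\,G(s)^m\cdot\E\,G(r)^{-m}\big)^{1/2}
\le\bigg(\frac{9\,e^{r^2\varphi(x)}}{a^2}\bigg)^{m/4}.
\]

Let $y=(1+x)/2$, and let $I$ consist of the integers between $r^2$ and
$yr^2$. For large $r$ their number $m$ is at least $\de r^2/4$. For
$k\in I$ we have $\varphi(k/r^2)\ge\varphi(y)$ and $k\le2r^2$, so by
\eqref{stirling} we can take $a^2=e^{r^2\varphi(y)}/(2er^2)$. Since
$|\log t|\ge|t-1|/2$ on $(0,2]$,
\[
\varphi(y)-\varphi(x)=\int_y^x\log t\,dt\ge\frac3{16}\,\de^2\,.
\]
Consequently, for $r\ge r_0(\de)$,
\[
\PP(A)\le\big(18e\,r^2\,e^{-3\de^2r^2/16}\big)^{m/4}
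\le e^{-\de^2r^2m/32}\le e^{-\de^3r^4/128}\,.
\]
Adding the bounds for the two tails proves the theorem. \qed

\begin{thebibliography}{9}

\bibitem{BNPS}
J.~Buckley, A.~Nishry, R.~Peled and M.~Sodin,
\emph{Hole probability for zeroes of Gaussian Taylor series with finite
radii of convergence},
Probab. Theory Related Fields \textbf{171} (2018), 377--430;
arXiv:1602.03076.

\bibitem{Du}
Y.-H.~Du,
\emph{Hole phenomenon of Gaussian analytic functions with
power-exponential weights},
arXiv:2602.24193 (2026).

\bibitem{GN}
S.~Ghosh and A.~Nishry,
\emph{Gaussian complex zeros on the hole event: the emergence of a
forbidden region},
Comm. Pure Appl. Math. \textbf{72} (2019), 3--62; arXiv:1609.00084.

\bibitem{HKPV}
J.~B.~Hough, M.~Krishnapur, Y.~Peres and B.~Vir\'ag,
\emph{Zeros of Gaussian Analytic Functions and Determinantal Point
Processes},
University Lecture Series 51, Amer. Math. Soc., 2009.

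\bibitem{N1}
A.~Nishry,
\emph{Asymptotics of the hole probability for zeros of random entire
functions},
Int. Math. Res. Not. IMRN (2010), 2925--2946; corrected version,
arXiv:0903.4970.

\bibitem{N2}
A.~Nishry,
\emph{Hole probability for entire functions represented by Gaussian
Taylor series},
J. Anal. Math. \textbf{118} (2012), 493--507; arXiv:1105.5734.

\bibitem{ST}
M.~Sodin and B.~Tsirelson,
\emph{Random complex zeroes, III. Decay of the hole probability},
Israel J. Math. \textbf{147} (2005), 371--379; arXiv:math/0312258.

\end{thebibliography}

\end{document}
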